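\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\Th}{\textnormal{Th}}
\newcommand{\SSy}{\textnormal{SSy}}
\newcommand{\Cod}{\textnormal{Cod}}
\newcommand{\hgt}{\textnormal{ht}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Unavoidable subsets of models of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the problem of Kossak and Schmerl on omitting theories of undefinable sets. We show that every countable recursively saturated model $M$ of Peano Arithmetic has an undefinable subset such that every recursively saturated proper elementary end extension of $M$ codes an automorphic image of it. We also determine, up to interdefinability, the sets whose theories can be omitted. Finally, we construct two interdefinable sets such that the theory of exactly one of them can be omitted.
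\end{abstract}

\section{Introduction}

In 1977, Matt Kaufmann used $\diamondsuit$ to construct an $\omega_1$-like recursively saturated model of $\PA$ in which every class is definable \cite{kaufmann}. Soon afterwards, Saharon Shelah removed the set-theoretic assumption \cite{shelah}. The construction rests on a lemma about a countable recursively saturated model $M$. A recursively saturated proper elementary end extension of $M$ always codes some undefinable subsets of $M$ (\cite{ks}, Proposition 10.1.2). The lemma says that no particular undefinable set $X$ has to be among them: there is such an extension which does not code $X$. Versions of the lemma for uncountable models are studied in \cite{garti}.

One may try to omit, along with $X$, all the sets which look like $X$. This leads to the following problem, which appears in the list closing the monograph of Roman Kossak and James Schmerl (\cite{ks}, Chapter 12; see also the survey \cite{kossak}).

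\begin{quote}
Let $M \models \PA$ be countable and recursively saturated, and let $X \subseteq M$ be undefinable. Is there a countable recursively saturated proper elementary end extension $N$ of $M$ such that $(M,Y) \not\equiv (M,X)$ for every $Y \subseteq M$ coded in $N$?
\end{quote}

The answer is known to be positive if $X$ is not inductive, and also if $\Th(M,X)$ is not in the standard system of $M$. We show that in general it is negative, in every $M$, and that it stays negative when elementary equivalence is replaced with isomorphism.

In Section 3, we describe a way of producing coded sets with a prescribed theory. In Section 4, we use it to solve the problem. The counterexample is a Sacks generic with a recursive description. Perfect set forcing is due to Sacks \cite{sacks}, and nested sequences of definable perfect trees are a familiar tool in models of $\PA$ (see \cite{schmerl} and \cite{ks}, Chapter 6). What matters for us is that the theory of such a generic survives restriction to an arbitrary elementary cut.

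In Section 5, we identify the property responsible for this. Call an inductive set $X$ dominated if the functions definable in $(M,X)$ grow no faster than those definable in $M$. We prove that $X$ is interdefinable with a set whose theory can be omitted exactly when $X$ falls under one of the two known cases or is not dominated. In Section 6, we show that the reference to interdefinability cannot be dropped. The example uses a different forcing, and the verification of its combinatorial properties is left to the appendix.

\section{Preliminaries}

Our references for models of $\PA$ are \cite{kaye} and \cite{ks}. The letters $M,N,K$ always stand for models of $\PA$. We adopt the following conventions.

\begin{itemize}
\item $\La$ is the language of arithmetic and $\La(X)$ is its extension with a unary predicate. A set $X \subseteq M$ is \df{inductive} if $(M,X)$ satisfies induction for all $\La(X)$-formulae.

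\item ``Definable'' allows parameters and ``$0$-definable'' does not. Sets $X,W \subseteq M$ are \df{interdefinable} if $W$ is $0$-definable in $(M,X)$ and $X$ is $0$-definable in $(M,W)$.

\item A function $f: M \to M$ is identified with the set $\set{\langle t,f(t) \rangle}{t \in M}$, where $\langle \cdot , \cdot \rangle$ is Cantor's pairing function.

\item $M \prec_e N$ means that $N$ is a \emph{proper} elementary end extension of $M$. Then $\Cod(N/M)$ is the family of sets $A \cap M$ with $A$ definable in $N$. We say that these sets are \df{coded} in $N$. The standard system of $M$ is denoted $\SSy(M)$. If $M$ is nonstandard and $M \prec_e N$, then $\SSy(M) = \SSy(N)$.

\item Let $(t_i)_{i \in \omega}$ be a recursive list of the Skolem terms of $\La$, defined by taking least witnesses. We put
\[
F_k(y) = 1 + \max \big( \{y\} \cup \set{t_i(\bar{x})}{i \leq k, \ \bar{x} \leq y} \big).
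\]
Here and below, an inequality involving a tuple applies to each of its coordinates. The value $F_k(y)$ is nondecreasing in $k$ and in $y$. A cut is elementary iff it is closed under all $F_k$.

\item $a \ll b$ means that $F_k(a) < b$ for all $k \in \omega$. A model is \df{tall} if for every $a$ it contains some $b \gg a$. A recursively saturated model is tall, and for any $a \ll b$ it contains some $c$ with $a \ll c \ll b$.
\end{itemize}

We need three standard facts, all of which can be found in \cite{ks}.

\begin{enumerate}
\item[(F1)] Let $(M,X,c)$ and $(N,Y,d)$ be countable, recursively saturated and elementarily equivalent, with $X,Y$ inductive and $\SSy(M) = \SSy(N)$. Then they are isomorphic. The same holds without the predicates or the constants.
\item[(F2)] (Chronic resplendence.) Let $M$ be countable and recursively saturated. Let $\Gamma \in \SSy(M)$ be a theory in a finite extension of $\La$, consistent with $\Th(M)$. Then $M$ has a recursively saturated expansion to a model of $\Gamma$.
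\item[(F3)] (The MacDowell--Specker--Gaifman theorem.) For every $M$ there is $K$ such that $M \prec_e K$ and all sets in $\Cod(K/M)$ are definable in $M$.
\end{enumerate}

\begin{definition}
Let $M$ be countable and recursively saturated. A set $X \subseteq M$ is \df{unavoidable} if for every recursively saturated $N$ with $M \prec_e N$ there is $Y \in \Cod(N/M)$ such that $(M,Y) \equiv (M,X)$. Otherwise, $X$ is \df{omittable}.
\end{definition}

It does not matter whether we require $N$ to be countable. Any $N$ as above has a countable recursively saturated elementary submodel $N_0$ properly containing $M$, and $\Cod(N_0/M) \subseteq \Cod(N/M)$. So the problem asks whether every undefinable set is omittable.

\begin{definition}
A function $f: M \to M$ is \df{small} if there is $k \in \omega$ such that $f(u) \leq F_k(u)$ for all sufficiently large $u \in M$. An inductive set $X$ is \df{dominated} if every function $0$-definable in $(M,X)$ is small.
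\end{definition}

Whether $X$ is inductive, dominated or definable depends only on $\Th(M,X)$. We finish with an observation on tall cuts.

\begin{lemma} \label{lem_tall}
Let $(N,X)$ be recursively saturated, let $I \prec_e N$ be tall, and let $c \in I$. Suppose that for every $\La(X)$-formula $\phi(v,w)$ there is $k \in \omega$ such that
\[
(N,X) \models \forall w \ \big( \exists v \ \phi(v,w) \rightarrow \exists v \leq F_k(w+c) \ \phi(v,w) \big).
\]
Then $(I, X \cap I)$ is a recursively saturated elementary substructure of $(N,X)$. In particular, a tall elementary cut of a recursively saturated model is recursively saturated.
\end{lemma}

\begin{proof}
The cut $I$ is closed under pairing and all $F_k$, so elementarity follows from the Tarski--Vaught test. Let $p(v,w)$, with $w \in I$, be a recursive type finitely realised in $(I,X \cap I)$. Pick $d \in I$ with $w+c \ll d$. Then $p(v,w) \cup \{v<d\}$ is finitely realised, and so realised, in $(N,X)$. Any realisation lies in $I$. For the last claim, take $X = \emptyset$.
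\end{proof}

\section{Introducing limit paths}

Suppose that we are handed $M \prec_e N$ and asked for a coded set with a given theory. The first thing to try is to expand $N$ to a model $(N,X)$ of that theory and take $X \cap M$. The trouble is that we have no control over where $M$ ends. If $X$ is Cohen generic, for instance, then $M$ may end inside a long interval disjoint from $X$, so that $X \cap M$ is bounded.

We will instead describe a set by infinitely many conditions on its initial segments. Each condition will say that the initial segments lie in the range of a certain definable map. Conditions of this kind pass from $N$ to any elementary cut. We will choose the maps so that these conditions determine the whole theory of the set. Since the construction will be used twice, we present it in a general form.

A \df{string} is a nonempty finite sequence $\sigma$ such that $\sigma(t) \leq t$ for all $t < |\sigma|$. We write $\sigma \subseteq \tau$ if $\sigma$ is an initial segment of $\tau$, and $\sigma \cat j$ for $\sigma$ extended by the entry $j$. The only string of length one, consisting of the entry $0$, is denoted $r$. Inside a model, strings may have nonstandard length. Their codes are bounded by a definable function of their length, so if $M \prec_e N$, then a string of $N$ with length in $M$ belongs to $M$.

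\begin{definition}
A \df{system} is a pair $(D,\sqsubseteq)$, given by $\La$-formulae without parameters, for which $\PA$ proves the following:
\begin{enumerate}
\item[(S1)] $D$ is a set of strings, closed under nonempty initial segments, which has members of every positive length.
\item[(S2)] $\sqsubseteq$ is a partial order on $D$ with least element $r$, and $\sigma \sqsubseteq \tau$ implies $\sigma \subseteq \tau$.
\item[(S3)] If $\sigma \subseteq \rho \subseteq \tau$ and $\sigma \sqsubseteq \tau$, then $\sigma \sqsubseteq \rho$.
\end{enumerate}
A \df{path} over $M$ is a function $Z: M \to M$ such that for every $s>0$, the restriction $Z \res s$ is an element of $D^M$. An initial segment $\sigma$ of $Z$ is \df{true} for $Z$ if $\sigma \sqsubseteq Z \res s$ for all $s \geq |\sigma|$. A path is \df{tame} if the lengths of its true initial segments are unbounded in $M$.
\end{definition}

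Fix a system for the rest of this section. By (S2) and (S3), $r$ is true for every path, and if $\rho \sqsubseteq \sigma$ and $\sigma$ is true for $Z$, then so is $\rho$.

An \df{embedding} is a function $h: D \to D$, defined without parameters, for which $\PA$ proves that it is total and that
\[
\sigma \subsetneq \tau \rightarrow h(\sigma) \subsetneq h(\tau), \qquad \sigma \sqsubseteq \tau \rightarrow h(\sigma) \sqsubseteq h(\tau).
\]
We do not require $h$ to be injective. Embeddings are closed under composition and satisfy $|h(\sigma)| \geq |\sigma|$. If $Z$ is a path, then so is $h[Z] := \bigcup_{s>0} h(Z \res s)$. If $\sigma$ is true for $Z$, then by (S3), $h(\sigma)$ is true for $h[Z]$. In particular, embeddings preserve tameness.

\begin{definition}
Let $H$ be an embedding. An $\La$-formula $\theta(\sigma,\bar{u})$ \df{settles} an $\La(X)$-formula $\phi(\bar{u})$ \df{along} $H$ if for every $M$, every tame path $Z$ over $M$, every $\sigma$ true for $Z$ and all $\bar{u} < |\sigma|$,
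\[
(M,H[Z]) \models \phi(\bar{u}) \quad \textnormal{iff} \quad M \models \theta(\sigma,\bar{u}).
\]
\end{definition}

In that case, $\theta(h(\sigma),\bar{u})$ settles $\phi$ along $H \circ h$ for any embedding $h$. So a formula which has been settled stays settled under further compositions.

Call an $\La$-formula $E(k,\tau)$ \df{dense} if $\PA$ proves that for all $k$ and all $\sigma \in D$ there is $\tau \sqsupseteq \sigma$ with $E(k,\tau)$. An embedding $h$ \df{meets} $E$ if $\PA$ proves that $E(|\sigma|,h(\sigma))$ holds for all $\sigma \in D$.

\begin{lemma} \label{lem_settle}
Suppose that $\theta$ settles $\psi(v,\bar{u})$ along $H$. From $\theta$ we can compute a dense formula $E$ and a formula $\theta'$ such that for every embedding $h$ which meets $E$:
\begin{enumerate}
\item $\theta'(h(\sigma),\bar{u})$ settles $\exists v \, \psi$ along $H \circ h$.
\item If $\sigma$ is true for a tame path $Z$ over $M$, $\bar{u} < |\sigma|$, and $\exists v \, \psi(v,\bar{u})$ holds in $(M,H[h[Z]])$, then it has a witness $v < |h(\sigma)|$.
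\end{enumerate}
\end{lemma}

\begin{proof}
Let
\begin{align*}
\theta'(\tau,\bar{u}) & := \exists \rho \sqsubseteq \tau \ \exists v \ \big( v,\bar{u} < |\rho| \wedge \theta(\rho,v,\bar{u}) \big), \\
E(k,\tau) & := \forall \bar{u} < k \ \big( (\exists \tau' \sqsupseteq \tau \ \theta'(\tau',\bar{u})) \rightarrow \theta'(\tau,\bar{u}) \big).
\end{align*}
The formula $\theta'$ is preserved under $\sqsubseteq$-extensions of $\tau$. Given $k$ and $\sigma$, take $\tau \sqsupseteq \sigma$ which maximises the number of tuples $\bar{u}<k$ satisfying $\theta'(\tau,\bar{u})$. Then $E(k,\tau)$ holds. This argument takes place in $\PA$, so $E$ is dense.

Let $h$ meet $E$, let $\sigma$ be true for a tame path $Z$, and let $\bar{u} < |\sigma|$. Then $h[Z]$ is tame and $h(\sigma)$ is true for it. Suppose that $\theta'(h(\sigma),\bar{u})$ holds, with witnesses $\rho,v$. Then $\rho$ is true for $h[Z]$, so $\psi(v,\bar{u})$ holds in $(M,H[h[Z]])$. Moreover, $v < |h(\sigma)|$.

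Conversely, suppose that $\psi(v,\bar{u})$ holds in that structure for some $v$. Take $\tau'$ true for $h[Z]$ and longer than both $v$ and $|h(\sigma)|$. Then $h(\sigma) \sqsubseteq \tau'$ and $\theta(\tau',v,\bar{u})$, hence $\theta'(\tau',\bar{u})$. By $E(|\sigma|,h(\sigma))$, we get $\theta'(h(\sigma),\bar{u})$. Both claims follow.
\end{proof}

Every $\La(X)$-formula is equivalent to one built with $\neg,\vee,\exists$ from atomic $\La$-formulae and formulae $X(u)$, where $u$ is a variable. Let $(\phi_n)$ be a recursive list of all formulae of this shape, in which each formula comes after its proper subformulae. We will choose embeddings $h_0,h_1,\ldots$ and write
\[
H_{n,m} = h_n \circ \ldots \circ h_{m-1}, \qquad H_m = H_{0,m},
\]
where $H_{n,n}$ is the identity.

At stage $n$, we have formulae settling $\phi_0,\ldots,\phi_{n-1}$ along $H_n$. If $\phi_n$ is existential, let $E_n$ be the dense formula given by Lemma \ref{lem_settle}. Otherwise, let $E_n$ be trivially true. In the latter case, $\phi_n$ is already settled along $H_n$. This is clear for atomic $\La$-formulae and for Boolean combinations, and $X(u)$ is settled by ``$u$ belongs to the graph of $H_n(\sigma)$.'' In either case, if $h_n$ is \emph{any} embedding which meets $E_n$, we obtain formulae settling $\phi_0,\ldots,\phi_n$ along $H_{n+1}$.

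\begin{definition}
A \df{fusion sequence} is a recursive sequence of (definitions of) embeddings $(h_n)$ obtained in this way. Given a fusion sequence, a \df{limit path} over $M$ is a function $Y$ such that for every $n \in \omega$ there is a tame path $Z$ over $M$ with $Y = H_n[Z]$.
\end{definition}

The theory of a limit path depends only on the theory of the underlying model.

\begin{theorem} \label{th_limit}
Fix a fusion sequence. For every $\La(X)$-sentence $\phi$ we can compute $n \in \omega$ and an $\La$-sentence $\phi^*$ such that for every $M$ and every tame path $Z$ over $M$,
\[
(M,H_n[Z]) \models \phi \quad \textnormal{iff} \quad M \models \phi^*.
\]
Every limit path $Y$ over $M$ is inductive and $\Th(M,Y) = \set{\phi}{M \models \phi^*}$.
\end{theorem}

\begin{proof}
Compute $n$ and a formula $\theta$ settling $\phi$ along $H_n$. Since $r$ is true for every path, we can take $\phi^* = \theta(r)$. This also gives the description of $\Th(M,Y)$.

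To check induction, suppose that $(M,Y) \models \psi(a,\bar{p})$. Let $\eta$ settle $\psi$ along $H_m$, and let $Y = H_m[Z]$ with $Z$ tame. Take $\sigma$ true for $Z$ with $a,\bar{p} < |\sigma|$. Then the set of $u \leq a$ satisfying $\psi(u,\bar{p})$ is defined in $M$ by $\eta(\sigma,u,\bar{p})$, so it has a least element.
\end{proof}

It remains to find limit paths among the coded sets. If $M \prec_e N$, then a \df{thread} is a sequence $(b_n)_{n \in \omega}$ of elements of $D^N$ such that $|b_n| \notin M$ and $b_n = h_n(b_{n+1})$ for all $n$.

\begin{lemma} \label{lem_thread}
Fix a fusion sequence, and let $M \prec_e N$ with $N$ recursively saturated. Then a thread exists. For any thread $(b_n)$, the restrictions $b_n \res M$ are paths over $M$. If all of them are tame, then $b_0 \res M$ is a limit path which is coded in $N$.
\end{lemma}

\begin{proof}
Fix $e \in N \setminus M$ and consider the recursive type in the variable $z$ which says, for every $n \in \omega$, that
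\begin{equation} \label{eq_type}
(z)_n \in D, \qquad |(z)_n| \geq e, \qquad (z)_n = h_n((z)_{n+1}).
\end{equation}
Here $(z)_n$ is the $n$-th term of the sequence coded by $z$. To realise a finite part which mentions only the terms up to $(z)_m$, take any $b \in D^N$ of length $e$ and put $(z)_n = H_{n,m}(b)$ for $n \leq m$. So the type is realised, and a realisation gives a thread.

Let $(b_n)$ be any thread. For $0 < s \in M$, the string $b_n \res s$ is in $D^M$, so $b_n \res M$ is a path. By elementarity, $H_n(b_n \res s)$ belongs to $M$ and is computed in the same way in both models. It is an initial segment of $H_n(b_n) = b_0$ of length at least $s$. Therefore $H_n[b_n \res M] = b_0 \res M$. Finally, the graph of $b_0 \res M$ is the intersection of the graph of $b_0$ with $M$.
\end{proof}

\section{An undefinable unavoidable set}

We can now solve the problem. In the following theorem, the models may have any cardinality, and only the larger one is assumed to be recursively saturated.

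\begin{theorem} \label{th_main}
Let $U$ be a completion of $\PA$. There is a complete consistent $\La(X)$-theory $\Theta \supseteq U$, recursive in $U$, such that:
\begin{enumerate}
\item If $M \models U$, $M \prec_e N$ and $N$ is recursively saturated, then $(M,Y) \models \Theta$ for some $Y \in \Cod(N/M)$.
\item If $(M,Y) \models \Theta$, then $Y$ is inductive, undefinable and dominated.
\end{enumerate}
In particular, every countable recursively saturated model of $\PA$ has an undefinable unavoidable subset.
\end{theorem}

We use a system in which every path is tame. Undefinability will come from a counting argument.

\begin{proof}
Let $D$ be the set of strings with entries in $\{0,1\}$, and let $\sqsubseteq$ be $\subseteq$. Given $E_n$, define $h_n$ by recursion in $\PA$:
\begin{itemize}
\item $h_n(r)$ is the least $\tau \in D$ such that $E_n(1,\tau)$.
\item $h_n(\sigma \cat j)$ is the least $\tau \in D$ such that $\tau \supseteq h_n(\sigma) \cat j$ and $E_n(|\sigma|+1,\tau)$.
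\end{itemize}
This gives a fusion sequence. Each $h_n$ sends incomparable strings to incomparable strings, so each of the maps $Z \mapsto H_n[Z]$ is injective.

Let $\Theta = \set{\phi}{\phi^* \in U}$. By Theorem \ref{th_limit}, this is the theory of any limit path over any model of $U$. Since all paths are tame, the first claim follows from Lemma \ref{lem_thread}. There exist pairs $M \prec_e N$ as in that claim, because a recursively saturated model of $U$ has proper elementary cuts. Hence $\Theta$ is complete and consistent, and it suffices to prove the second claim for a limit path $Y$ over some $M \models U$. We already know that $Y$ is inductive.

Suppose that $Y$ is definable. Then for some $\La$-formula $\chi$, the sentence
\[
\phi := \exists p \ \forall x \ \big( X(x) \leftrightarrow \chi(x,p) \big)
\]
is in $\Theta$. Let $K \models U$ be countable. By Theorem \ref{th_limit}, there is $n$ such that $H_n[Z]$ is definable in $K$ for every path $Z$ over $K$. By injectivity, there are only countably many paths over $K$. On the other hand, let $C \subseteq K \setminus \{0\}$ be cofinal and of order type $\omega$. Bounded subsets of $C$ are finite, so the characteristic function of every subset of $C$ is a path. This is a contradiction.

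Next, let $\psi(v,u)$ define a function $v = f(u)$ in $(M,Y)$ without parameters. We may assume that $\exists v \, \psi$ is $\phi_n$. Write $Y = H_{n+1}[Z]$ and apply Lemma \ref{lem_settle}(2) to $Z \res (u+1)$. We obtain
\[
f(u) < \max \set{|h_n(\sigma)|}{\sigma \in D, \ |\sigma| = u+1}.
\]
The right-hand side is a Skolem term of $\La$ in the variable $u$, so $f$ is small.

Finally, if $M \models U$ is countable and recursively saturated, then $U$, and therefore $\Theta$, is in $\SSy(M)$. By (F2), there is $X$ such that $(M,X) \models \Theta$. This set is undefinable and unavoidable.
\end{proof}

\section{Unavoidability and domination}

It is not an accident that the set constructed above is dominated.

\begin{theorem} \label{th_char}
Let $M$ be countable and recursively saturated, and let $X \subseteq M$. The following are equivalent:
\begin{enumerate}
\item Every subset of $M$ which is $0$-definable in $(M,X)$ is unavoidable.
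\item Every subset of $M$ which is interdefinable with $X$ is unavoidable.
\item $X$ is inductive and dominated, and $\Th(M,X) \in \SSy(M)$.
\end{enumerate}
\end{theorem}

Throughout this section, $M$ is countable and recursively saturated. We first show that for dominated sets, the na\"ive attempt from Section 3 can be made to work. Then we construct two end extensions which take care of all the other sets.

\begin{lemma} \label{lem_copy}
Suppose that $X$ is inductive and dominated, and that $(M,X)$ is recursively saturated. If $M \prec_e N$ and $N$ is recursively saturated, then there is $Y \in \Cod(N/M)$ such that $(M,Y) \cong (M,X)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is countable. By recursive saturation, there is $c \in M$ greater than all elements $0$-definable in $(M,X)$.

Given an $\La(X)$-formula $\phi(v,w)$, let $f(u)$ be the least number such that for all $w \leq u$, if $\exists v \, \phi(v,w)$ holds in $(M,X)$, then it has a witness $v \leq f(u)$. By induction in $(M,X)$, the function $f$ is total. By domination, it is eventually bounded by some $F_k$. The least point from which this bound holds is $0$-definable in $(M,X)$, so it is below $c$. Therefore
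\[
(M,X) \models \forall w \ \big( \exists v \ \phi(v,w) \rightarrow \exists v \leq F_k(w+c) \ \phi(v,w) \big).
\]
By (F1), there is an isomorphism $\pi: M \to N$ with $\pi(c) = c$. The structure $(N,\pi[X])$ is recursively saturated and satisfies all the displayed sentences. Let $Y = \pi[X] \cap M$. This set is coded in $N$, since $\pi[X]$ is inductive. By Lemma \ref{lem_tall}, $(M,Y)$ is a recursively saturated elementary substructure of $(N,\pi[X])$. By (F1) again, $(M,Y) \cong (M,X)$.
\end{proof}

By (F2), the theory $\Theta$ of Theorem \ref{th_main} holds in a recursively saturated expansion of $M$. This gives the stronger form of our answer.

\begin{corollary}
Every countable recursively saturated $M$ has an undefinable inductive subset $X$ such that every recursively saturated $N$ with $M \prec_e N$ codes the image of $X$ under some automorphism of $M$.
\end{corollary}

In the next two lemmas, we construct a recursively saturated cut $I \prec_e M$ rather than an extension. This is enough, since $I \cong M$ by (F1). The first lemma covers the two known cases of the problem, and we include its proof for completeness.

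\begin{lemma} \label{lem_known}
There is a recursively saturated $N$ such that $M \prec_e N$ and every $Y \in \Cod(N/M)$ is inductive and satisfies $\Th(M,Y) \in \SSy(M)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the recursive theory which says that a new predicate $I$ is a proper elementary cut and that the intersection of $I$ with any coded finite set is inductive in $I$. By (F3), $\Gamma$ is consistent with $\Th(M)$. By (F2), there is a recursively saturated expansion $(M,I) \models \Gamma$. For $Y \in \Cod(M/I)$, the structure $(I,Y)$ is definable in $(M,I)$, so it is recursively saturated. Consequently, its theory is in $\SSy(I)$.
\end{proof}

The second lemma uses the method of nested intervals, as in the work on elementary and generic cuts in \cite{kotlarski}, \cite{kayegeneric} and \cite{kayewong}.

\begin{lemma} \label{lem_generic}
There is a recursively saturated $N$ such that $M \prec_e N$ and every function $M \to M$ which is coded in $N$ is small.
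\end{lemma}

\begin{proof}
Let $(f_i)_{i \in \omega}$ list the definable functions $M \to M$. Start with any $c_0 \ll d_0$, and suppose that $c_i \ll d_i$ have been chosen. If there is $u \geq c_i$ such that $u \ll \min(f_i(u),d_i)$, fix such an element $u$ and let $d_{i+1} = \min(f_i(u),d_i)$. Otherwise, let $u = c_i$ and $d_{i+1} = d_i$. In both cases, choose $c_{i+1}$ with $u \ll c_{i+1} \ll d_{i+1}$.

Let $I = \set{x \in M}{x < c_i \textnormal{ for some } i \in \omega}$. This is a tall elementary cut which contains no $d_i$. By Lemma \ref{lem_tall}, it is recursively saturated.

A function $I \to I$ coded in $M$ is the restriction of some $f_i$. The first case cannot have occurred at step $i$, since it gives $u \in I$ with $f_i(u) \notin I$. So, by recursive saturation, there is a single $k \in \omega$ such that $\min(f_i(u),d_i) \leq F_k(u)$ for all $u \geq c_i$. For $u \in I$ we have $F_k(u) < d_i$. Hence $f_i(u) \leq F_k(u)$ for all $u \in I$ above $c_i$.
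\end{proof}

\begin{proof}[Proof of Theorem \ref{th_char}]
Clearly, (1) implies (2).

Assume (2). Then $X$ is unavoidable, so by Lemma \ref{lem_known}, it is inductive and $\Th(M,X) \in \SSy(M)$. Suppose that a function $f$ is $0$-definable in $(M,X)$ and is not small. The set
\[
W = \set{2x}{x \in X} \cup \set{2y+1}{y \in f}
\]
is interdefinable with $X$. Its theory says that $\set{y}{2y+1 \in W}$ is a total function and, for each $k \in \omega$, that this function exceeds $F_k$ at unboundedly many points. The extension from Lemma \ref{lem_generic} codes no set with this theory. So $W$ is omittable, contrary to (2). This proves (3).

Assume (3), and let $W$ be $0$-definable in $(M,X)$. Then $W$ is inductive and dominated. The theory $\Th(M,W)$ is recursive in $\Th(M,X)$, so it is in $\SSy(M)$. By (F2), there is a recursively saturated $(M,W') \equiv (M,W)$. Lemma \ref{lem_copy} applied to $W'$ shows that $W$ is unavoidable.
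\end{proof}

\begin{remark}
The extension from Lemma \ref{lem_generic} omits the theories of all Cohen generic subsets of $M$ at once. Indeed, if $Y$ is unbounded and coded, then so is the function sending $u$ to the least element of $Y$ above $u$. By a density argument, this function is not small when $Y$ is Cohen generic.
\end{remark}

\section{Non-dominated unavoidable sets}

In the proof of Theorem \ref{th_char}, we had to join $X$ with the graph of a fast-growing function before we could omit it. We now show that this step is necessary.

\begin{theorem} \label{th_sharp}
Every countable recursively saturated $M$ has an inductive unavoidable subset which is not dominated. Consequently, $M$ has two interdefinable subsets of which exactly one is unavoidable.
\end{theorem}

By Lemma \ref{lem_generic}, the fast-growing function has to be definable from our set in a way which the end extension cannot reproduce. It will measure how long we wait for a sequence to drop below its current value, provided that it ever does so within $M$.

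For a string $\sigma$, let $\hgt(\sigma)$, its \df{height}, be its last entry. From now on, $D$ is the set of all strings, and
\[
\sigma \sqsubseteq \tau \quad \textnormal{iff} \quad \sigma \subseteq \tau \textnormal{ and } \tau(t) \geq \hgt(\sigma) \textnormal{ whenever } |\sigma| \leq t < |\tau|.
\]
This is a system. The segment $Z \res (t+1)$ is true for $Z$ iff $Z(t') \geq Z(t)$ for all $t'>t$. Thus true segments are a variant of Dekker's nondeficiency stages \cite{dekker}. The idea of hiding a generic function behind a discontinuous map has a set-theoretic counterpart in Stepr\={a}ns forcing \cite{steprans}.

\begin{lemma} \label{lem_fusion}
There is a fusion sequence for this system such that for all $n \leq m$, provably in $\PA$:
\begin{enumerate}
\item[(a)] If $\sigma \subseteq \tau$, then $\sigma \sqsubseteq \tau$ iff $H_{n,m}(\sigma) \sqsubseteq H_{n,m}(\tau)$.
\item[(b)] Among the entries which $H_{n,m}(\sigma \cat j)$ adds to $H_{n,m}(\sigma)$, the first has the least value.
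\item[(c)] $|h_n(\sigma \cat j)| > F_n(|H_{n+1}(\sigma)|)$.
\item[(d)] For every $\tau$ there are $\gamma \sqsubseteq \delta \subseteq h_n(\tau)$ such that $\gamma \not\sqsubseteq h_n(\tau)$, $|\gamma| > |\tau|$ and $|\delta| > F_n(|H_n(\gamma)|)$.
\end{enumerate}
\end{lemma}

The lemma is proved in the appendix. Fix such a sequence. The new difficulty is that a thread may stop being tame when it is restricted to $M$. We will show that when this happens, the failure itself gives us a very sparse coded set which is unbounded in $M$. With the help of that set, we can choose a better thread.

\begin{lemma} \label{lem_tame}
Let $M \prec_e N$, where $M$ is tall and $N$ is recursively saturated. Then $N$ codes a limit path over $M$.
\end{lemma}

\begin{proof}
Take a thread $(b_n)$. By Lemma \ref{lem_thread}, we may assume that for some $n$, the path $b_n \res M$ is not tame. Then there is $x \in M$ such that
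\begin{equation} \label{eq_drop}
\textnormal{for all } t \in M \textnormal{ with } t \geq x, \textnormal{ there is } t' \in M \textnormal{ with } t'>t \textnormal{ and } b_n(t') < b_n(t).
\end{equation}
Choose $y \in M$ with $x \ll y$. In $N$, define the set of record lows
\[
R = \set{t}{y \leq t < |b_n| \textnormal{ and } b_n(t) < b_n(t') \textnormal{ for all } t' \in [x,t)}.
\]

First, $R \cap M$ is unbounded in $M$. Given $w \in M$ with $w \geq y$, let $\mu$ be the minimum of $b_n$ on $[x,w]$. By (\ref{eq_drop}), $b_n$ takes a value below $\mu$ at some point of $M$ above $w$. The first such point is in $R$.

Second, we claim that $t \ll t'$ for all $t<t'$ in $R$. Fix $m \geq n$ and let $G = H_{n,m+1}$, so that $b_n = G(b_{m+1})$. The numbers
\[
p_s = |G(b_{m+1} \res s)|, \qquad 1 \leq s \leq |b_{m+1}|,
\]
increase with $s$, and the last of them is $|b_n|$. We have $x < p_{x+1} < y$, because $p_{x+1}$ is at most $\max \set{|G(\sigma)|}{|\sigma| = x+1}$, which is a Skolem term in $x$. So every element of $R$ lies in an interval $[p_s,p_{s+1})$ with $p_s > x$. By (b), the minimum of $b_n$ on that interval is attained at $p_s$, so no other point of the interval is in $R$.

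Hence $t = p_s$ and $t' \geq p_{s+1}$ for some $s$. Let $\sigma = b_{m+1} \res s$ and $\tau = b_{m+1} \res (s+1)$. Recall that embeddings do not decrease length, that $G = H_{n,m} \circ h_m$, and that $H_{m+1} = H_n \circ G$. By (c),
\[
t' \geq |G(\tau)| \geq |h_m(\tau)| > F_m(|H_{m+1}(\sigma)|) \geq F_m(|G(\sigma)|) = F_m(t).
\]
Since $m \geq n$ was arbitrary, the claim follows.

Now we choose a second thread. The set $R$ is coded by an element of $N$, which we may use as a parameter. Take the type (\ref{eq_type}) with $e = |b_n|$, and add to it, for every $l \in \omega$, the formula
\[
\forall t,t' \in R \ \big( t<t' \rightarrow \exists \sigma \sqsubseteq (z)_l \ \ t \leq |\sigma| \leq t' \big).
\]
The resulting type is recursive. Consider a finite part of it which mentions only the terms up to $(z)_m$. Write $0^t$ for the string of $t$ zeros, and put $(z)_l = H_{l,m}(0^e)$ for $l \leq m$. If $t<t'$ are in $R$, then $0^t \sqsubseteq 0^e$, so $\sigma := H_{l,m}(0^t) \sqsubseteq (z)_l$. We have $|\sigma| \geq t$. Also $|\sigma| < t'$, since $|\sigma|$ is a Skolem term in $t$ and $t \ll t'$. So the type is finitely realised.

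Let $(b'_l)$ be the thread given by a realisation. For any $l$ and any $t<t'$ in $R \cap M$, there is $\sigma \sqsubseteq b'_l$ with $t \leq |\sigma| \leq t'$. By (S3), $\sigma$ is true for $b'_l \res M$. As $R \cap M$ is unbounded in $M$, all the paths $b'_l \res M$ are tame, and Lemma \ref{lem_thread} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sharp}]
The model $M$ is tall, and by Lemma \ref{lem_known} it has a recursively saturated proper elementary end extension. By Lemma \ref{lem_tame}, every such extension codes a limit path over $M$. Let $Y$ be one of these paths. By Theorem \ref{th_limit}, $Y$ is inductive and has the same theory as all the others, so it is unavoidable.

Let $f(t)$ be the least $t'>t$ with $Y(t') < Y(t)$, or $0$ if there is none. This function is $0$-definable in $(M,Y)$. We show that it is not small. Fix $n \in \omega$, write $Y = H_{n+1}[Z]$, and let $\tau$ be any initial segment of $Z$. Take $\gamma,\delta$ as in (d). The strings $H_n(\gamma) \subseteq H_n(\delta) \subseteq H_{n+1}(\tau)$ are initial segments of $Y$, and by (a),
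\[
H_n(\gamma) \sqsubseteq H_n(\delta), \qquad H_n(\gamma) \not\sqsubseteq H_{n+1}(\tau).
\]
Let $t = |H_n(\gamma)| - 1$. After position $t$, the path $Y$ does drop below $Y(t)$, but not before position $|H_n(\delta)|$. Therefore
\[
f(t) \geq |H_n(\delta)| \geq |\delta| > F_n(t+1) \geq F_n(t).
\]
Since $t \geq |\tau|$, this happens for unboundedly many $t$. So $Y$ is not dominated. By Theorem \ref{th_char}, some set interdefinable with $Y$ is omittable.
\end{proof}

\begin{remark}
By Theorem \ref{th_sharp}, no condition invariant under interdefinability can characterise the unavoidability of a single set. We do not have a criterion which decides, for an individual inductive non-dominated set with theory in $\SSy(M)$, whether it is unavoidable.
\end{remark}

\section{Appendix}

It remains to construct the fusion sequence used in Section 6. We repeat the statement of Lemma \ref{lem_fusion}.

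\begin{lemma*}
There is a fusion sequence for the system of Section 6 such that for all $n \leq m$, provably in $\PA$:
\begin{enumerate}
\item[(a)] If $\sigma \subseteq \tau$, then $\sigma \sqsubseteq \tau$ iff $H_{n,m}(\sigma) \sqsubseteq H_{n,m}(\tau)$.
\item[(b)] Among the entries which $H_{n,m}(\sigma \cat j)$ adds to $H_{n,m}(\sigma)$, the first has the least value.
\item[(c)] $|h_n(\sigma \cat j)| > F_n(|H_{n+1}(\sigma)|)$.
\item[(d)] For every $\tau$ there are $\gamma \sqsubseteq \delta \subseteq h_n(\tau)$ such that $\gamma \not\sqsubseteq h_n(\tau)$, $|\gamma| > |\tau|$ and $|\delta| > F_n(|H_n(\gamma)|)$.
\end{enumerate}
\end{lemma*}

\begin{proof}
Suppose that $H_n$ and $E_n$ are given. Working in $\PA$, we define $h = h_n$ by recursion on the length of $\tau$. For $\tau \neq r$, let $\tau^-$ be the longest proper initial segment of $\tau$ such that $\tau^- \sqsubseteq \tau$. It exists, since $r \sqsubseteq \tau$. Put
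\[
\alpha =
\begin{cases}
r & \textnormal{if } \tau = r, \\
h(\sigma) \cat \hgt(h(\tau^-)) & \textnormal{if } \tau = \sigma \cat j.
\end{cases}
\]
Let $i = \hgt(\alpha)$ and $\gamma = \alpha \cat (i+1)$. Let $\delta$ be $\gamma$ followed by $F_n(|H_n(\gamma)|)$ further entries equal to $i+1$, and let $\beta = \delta \cat i \cat (i+1)$. All these sequences are strings, because $i < |\alpha|$. Define $h(\tau)$ to be the least $\rho \sqsupseteq \beta$ such that $E_n(|\tau|,\rho)$. By construction,
\begin{equation} \label{eq_block}
\alpha \sqsubseteq h(\tau) \qquad \textnormal{and} \qquad \hgt(h(\tau)) > i.
\end{equation}

The function $h$ preserves $\subsetneq$ and meets $E_n$. By (\ref{eq_block}), it has the property required in (b). Condition (d) holds with the strings $\gamma,\delta$ just defined: we have $|\gamma| > |\alpha| \geq |\tau|$, and the entry of $h(\tau)$ following $\delta$ is $i < \hgt(\gamma)$. Condition (c) follows as well, since $h(\sigma) \subseteq \gamma$ when $\tau = \sigma \cat j$.

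Next, we show by induction on $|\tau|$ that
\begin{equation} \label{eq_mono}
\textnormal{if } \rho \sqsubseteq \tau \textnormal{ and } \rho \neq \tau, \textnormal{ then } h(\rho) \sqsubseteq h(\tau) \textnormal{ and } \hgt(h(\rho)) < \hgt(h(\tau)).
\end{equation}
Let $\tau = \sigma \cat j$. By (S3), $\tau^- \sqsubseteq \sigma$, so $h(\tau^-) \sqsubseteq h(\sigma)$, either trivially or by the induction hypothesis. By (\ref{eq_block}), the entries which $h(\tau)$ adds to $h(\sigma)$ are at least $i = \hgt(h(\tau^-))$, and the last one is greater than $i$. This proves (\ref{eq_mono}) for $\rho = \tau^-$. Any other $\rho$ as in (\ref{eq_mono}) is shorter than $\tau^-$, so $\rho \sqsubseteq \tau^-$ by (S3), and we apply the induction hypothesis and transitivity. In particular, $h$ is an embedding.

We check that $h$ has the property required in (a). Suppose that $\rho \subseteq \tau$ and $\rho \not\sqsubseteq \tau$. We need $h(\rho) \not\sqsubseteq h(\tau)$. By (S3), it is enough to prove this when no proper initial segment of $\tau$ has these two properties. Then $\tau = \sigma \cat j$, where $\rho \sqsubseteq \sigma$ and $j < \hgt(\rho)$. Every string between $\rho$ and $\sigma$, inclusive, has height at least $\hgt(\rho)$, whereas $\hgt(\tau^-) \leq j$. So $\tau^- \subsetneq \rho$, and $\tau^- \sqsubseteq \rho$ by (S3). By (\ref{eq_mono}),
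\[
\hgt(h(\tau^-)) < \hgt(h(\rho)).
\]
The left-hand side is the entry of $h(\tau)$ at position $|h(\sigma)| \geq |h(\rho)|$. Hence $h(\rho) \not\sqsubseteq h(\tau)$.

The definition of $h_n$ is obtained effectively from $n$, $H_n$ and $E_n$, so $(h_n)$ is a fusion sequence. The identity has the properties in (a) and (b), so it only remains to see that these properties pass from embeddings $g,h$ to $g \circ h$. For (a), this is immediate. For (b), let $\tau = \sigma \cat j$, and let $\rho$ be the initial segment of $h(\tau)$ of length $|h(\sigma)|+1$. By (b) for $h$, we have $\rho \sqsubseteq h(\tau)$, so $g(\rho) \sqsubseteq g(h(\tau))$. Let $v$ be the first entry which $g(\rho)$ adds to $g(h(\sigma))$. By (b) for $g$, all the entries which it adds are at least $v$, and in particular $\hgt(g(\rho)) \geq v$. All the later entries of $g(h(\tau))$ are at least $\hgt(g(\rho))$. So $v$ is the least of the entries which $g(h(\tau))$ adds to $g(h(\sigma))$.
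\end{proof}

\end{document}
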